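\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23.5mm, right=23.5mm, bottom=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large\textbf{EUCLIDEAN RAMSEY THEORY WITH INFINITELY MANY COLOURS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a finite set $X\subset\R^d$ infinitely Ramsey if for every cardinal $\kappa$ there is a Hilbert space each of whose $\kappa$-colourings contains a monochromatic congruent copy of $X$. When the number of colours is finite, the two geometric descriptions proposed for the Ramsey sets, as the spherical sets and as the subtransitive sets, have both turned out to be wrong.

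We determine the infinitely Ramsey sets. They are exactly the sets congruent to a family of vectors that all have the same sequence of non-zero coordinates. For $d+2$ points spanning $\R^d$ we turn this into an explicit test, valid for any infinite number of colours: the set must be spherical, and some of the non-zero coefficients of its affine dependence, but not all of them, must sum to zero. In the plane, only triangles, isosceles trapezia and their subsets remain.
\end{abstract}

\section{Introduction}

Let $X$ be a finite subset of $\R^d$ and let $\kappa$ be a cardinal. We say that $X$ is \textit{$\kappa$-Ramsey} if there is a real Hilbert space $H$ such that every colouring of $H$ with $\kappa$ colours contains a monochromatic congruent copy of $X$. The sets that are $k$-Ramsey for all finite $k$ are, by compactness, the \textit{Ramsey} sets of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E1}. These authors proved that Ramsey sets are spherical and conjectured the converse, and they went on to consider Hilbert spaces and infinite configurations in \cite{E2}. Leader, Russell and Walters \cite{LRW} proposed instead that the Ramsey sets are the \textit{subtransitive} ones, that is, the subsets of finite Euclidean sets with a transitive symmetry group.

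Many sets are known to be Ramsey, among them all simplices (Frankl and R\"odl \cite{FR}) and all regular polygons and isosceles trapezia (K\v r\'i\v z \cite{K1,K2}). However, both conjectures were recently refuted. P\'alv\"olgyi \cite{P} found seven points on a circle that do not form a Ramsey set. A preprint of OpenAI \cite{O} characterises the Ramsey sets by a tensor condition over the coordinate field, and shows that some of them are not subtransitive.

What happens if we allow infinitely many colours? Let us call $X$ \textit{infinitely Ramsey} if it is $\kappa$-Ramsey for every cardinal $\kappa$. The linear version of this question, in which one seeks monochromatic solutions to linear equations, goes back to Erd\H{o}s and Kakutani \cite{EK} and has been studied by Komj\'ath \cite{Ko} and Fox \cite{F}. Here we solve the characterisation problem for congruent copies. We have not seen an answer to it conjectured in print, and as far as we know no characterisation has been given before.

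The answer is as follows. The \textit{word} of a vector in $\R^N$ is the sequence of its non-zero coordinates, read from left to right. Thus $(0,2,0,1)$ and $(2,1,0,0)$ have the same word. A finite set is a \textit{shift set} if it is congruent to a set of vectors, in some $\R^N$, that all have the same word. Families of this kind are the `spread vectors' that Matou\v sek and R\"odl \cite{MR} used to study Ramsey sets on spheres. Our main result is that \textit{a finite set is infinitely Ramsey if and only if it is a shift set}. Moreover, any other set can be avoided, in every Hilbert space, with $2^{\cc}$ colours, where $\cc$ is the cardinality of the continuum.

Vectors with the same word are permutations of one another, so shift sets are subtransitive. Hence with infinitely many colours a description in the spirit of \cite{LRW} is correct, with order-preserving maps playing the role of the finite group. We mention a parallel in model theory. Halevi, Kaplan and Shelah \cite{HKS} showed that a stable graph of chromatic number greater than $2^{\cc}$ contains all finite subgraphs of some shift graph. We do not use their methods.

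It is not obvious which sets are shift sets, and we answer this in the first non-trivial case. A set of $d+2$ points that affinely spans $\R^d$ has, up to scaling, just one affine dependence. We show that such a set is infinitely Ramsey exactly when it is spherical and some non-empty proper subfamily of the non-zero coefficients of this dependence sums to zero. For these sets, and for all planar sets, countably many colours give the same answer as arbitrarily many. For instance, the regular pentagon is Ramsey, but is not even $\aleph_0$-Ramsey. For a general set and countably many colours we fall just short of a characterisation: we prove only that an $\aleph_0$-Ramsey set is a limit of shift sets satisfying all its affine dependences.

Section 2 contains the proof of the main result. In Section 3 we treat countable colourings, sets of $d+2$ points and planar sets, and Section 4 lists some questions that remain.

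We work in ZFC. Every real Hilbert space has the form $\ell_2(I)$, and we always take $I$ to be well-ordered. An \textit{affine dependence} of $x_1,\dots,x_r$ is a real vector $\lambda$ with $\sum_j\lambda_j=0$ and $\sum_j\lambda_jx_j=0$. Congruent tuples have the same affine dependences. A tuple $u=(u_1,\dots,u_r)$ of vectors in $\R^N$ is \textit{aligned} if all the $u_j$ have the same word. We write $D(u)$ for the matrix of squared distances $\|u_j-u_k\|^2$.

\section{The infinitely Ramsey sets}

This section is devoted to the following characterisation.

\begin{theorem}\label{t:main}
For a finite set $X\subset\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is infinitely Ramsey.
\item[(ii)] $X$ is $2^{\cc}$-Ramsey.
\item[(iii)] $X$ is a shift set.
\end{enumerate}
\end{theorem}

As a first example, the vectors $(1,2,2,1,0,0)$, $(0,1,2,2,1,0)$ and $(0,0,1,2,2,1)$ form a triangle with an angle of $120^\circ$. For an affinely dependent example, take
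$$(0,2,0,1),\qquad (0,0,2,1),\qquad (2,0,1,0),\qquad (2,1,0,0).$$
These form an isosceles trapezium, with one of its parallel sides twice as long as the other. So both of these sets are infinitely Ramsey.

The real content of Theorem~\ref{t:main} is that (ii) implies (iii). One would like just to colour each vector of $\ell_2(I)$ by its word, but words can now be infinite, and this is not enough. For example, $(1,\frac12,\frac14,\dots)$ and $(0,1,\frac12,\frac14,\dots)$ have the same word, but their supports cannot be cut into finite pieces on each of which this is still true. We get round this in two steps. In Lemma~\ref{l:parity} we show that one further colour, which records `parities' of infinite sets of coordinates, forces any monochromatic tuple to split into finite aligned pieces. Lemma~\ref{l:cone} then allows us to replace infinitely many pieces by finitely many, without changing any distance.

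\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (i) implies (ii). To see that (iii) implies (i), suppose that $X\subset\R^N$ and that all its points have the word $w_1,\dots,w_m$. We may assume that $m\geq1$ and that $\kappa$ is infinite. By the Erd\H{o}s--Rado theorem \cite{ER} there is a cardinal $I$ such that, whenever the $m$-element subsets of $I$ are $\kappa$-coloured, some infinite subset of $I$ has all its $m$-element subsets of one colour. Given a $\kappa$-colouring of $\ell_2(I)$, give the set $\{b_1<\dots<b_m\}$ the colour of the vector $\sum_t w_te_{b_t}$, and choose a homogeneous set $\{a_1<\dots<a_N\}$. The linear isometry that sends the $k$th basis vector of $\R^N$ to $e_{a_k}$ maps $X$ to a monochromatic set.

We now prepare to show that (ii) implies (iii). For a set $S$, let $\F_2^S$ be the vector space of \textit{all} functions from $S$ to the field with two elements, and let $\delta_b$ be the indicator function of a point $b$. An injection $s:P\to I$ induces a linear map $s_*:\F_2^P\to\F_2^I$, given by transporting a function along $s$ and extending it by zero. The functions $\delta_b$ are linearly independent, so there is a linear map $\pi:\F_2^I\to\F_2$ with $\pi(\delta_b)=1$ for every $b\in I$. We think of $\pi$ as assigning a parity to every subset of $I$, finite or not.

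\begin{lemma}\label{l:parity}
Let $s_1,\dots,s_r:P\to I$ be injections such that the maps $\pi\circ(s_j)_*$ are all equal. Define a graph on $P$ by joining distinct $t$ and $t'$ if $s_j(t)=s_k(t')$ for some $j$ and $k$. Then every component of this graph is finite.
\end{lemma}

\begin{proof}
All degrees are at most $r^2$, so an infinite component would contain an infinite path $t_0,t_1,t_2,\dots$ of distinct vertices. For each $n$ choose $j_n$ and $k_n$ with $s_{j_n}(t_n)=s_{k_n}(t_{n+1})$. For $1\leq j\leq r$ define
$$T_j=\sum_{n:\,j_n=j}\delta_{t_n}+\sum_{n:\,k_n=j}\delta_{t_{n+1}}\in\F_2^P.$$
In this sum, and in the two below, only finitely many terms are non-zero at any given point, so the sums make sense pointwise and may be rearranged. We have
$$\sum_{j=1}^rT_j=\sum_{n\geq0}\big(\delta_{t_n}+\delta_{t_{n+1}}\big)=\delta_{t_0}
\qquad\text{and}\qquad
\sum_{j=1}^r(s_j)_*T_j=\sum_{n\geq0}\big(\delta_{s_{j_n}(t_n)}+\delta_{s_{k_n}(t_{n+1})}\big)=0.$$
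Let $\sigma$ be the common value of the maps $\pi\circ(s_j)_*$. Applying linearity to the finite sums over $j$, we obtain
$$1=\sigma(\delta_{t_0})=\sum_{j=1}^r\sigma(T_j)=\sum_{j=1}^r\pi\big((s_j)_*T_j\big)=\pi(0)=0,$$
which is absurd.
\end{proof}

Let $C$ be the set of all matrices $D(u)$, where $u$ is an aligned $r$-tuple in some $\R^N$. Multiplying an aligned tuple by a scalar keeps it aligned. If $u$ and $v$ are aligned then so is the tuple of concatenations $(u_j,v_j)$, and its matrix is $D(u)+D(v)$. Thus $C$ is a convex cone. We do not claim that it is closed, but the following standard fact will suffice.

\begin{lemma}\label{l:cone}
If $D_1,D_2,\ldots\in C$ and the series $\sum_nD_n$ converges, then its sum belongs to $C$.
\end{lemma}

\begin{proof}
Let $V$ be the linear span of the $D_n$. As $V$ is finite-dimensional, it is spanned by $D_1,\dots,D_m$ for some $m$. The tails of the series lie in $V$ and tend to zero. So for some $M\geq m$ we may write $\sum_{n>M}D_n=\sum_{n\leq m}c_nD_n$, with all $|c_n|\leq1$. Then
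$$\sum_nD_n=\sum_{n\leq m}(1+c_n)D_n+\sum_{m<n\leq M}D_n,$$
and the right-hand side is a finite non-negative combination of members of $C$.
\end{proof}

Suppose now that $\ell_2(I)$ witnesses that $X$ is $2^{\cc}$-Ramsey. The support of any $y\in\ell_2(I)$ is countable, so it has an increasing enumeration $s_y:\alpha_y\to I$, where $\alpha_y$ is a countable ordinal. We colour $y$ by the triple
$$\big(\alpha_y,\ \ y\circ s_y,\ \ \pi\circ(s_y)_*\big).$$
For each countable ordinal $\alpha$ there are at most $\cc$ functions from $\alpha$ to $\R$, and at most $2^{\cc}$ functions from $\F_2^\alpha$ to $\F_2$. So at most $2^{\cc}$ colours are used, and there is a monochromatic copy $y=(y_1,\dots,y_r)$ of $X$. Write $(\alpha,w,\sigma)$ for its colour and $s_j$ for $s_{y_j}$.

By Lemma~\ref{l:parity}, the graph that $s_1,\dots,s_r$ define on $\alpha$ has only finite components. For each component $O$ put $J_O=\bigcup_js_j(O)$. From the definition of the graph, $s_j(t)\in J_O$ if and only if $t\in O$. It follows that the finite sets $J_O$ partition the union of the supports of the $y_j$. It also follows that the restriction of $y_j$ to $J_O$ is
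$$y_j^O=\sum_{t\in O}w(t)\,e_{s_j(t)}.$$
Since $s_j$ is increasing, the word of $y_j^O$ is $(w(t))_{t\in O}$, which does not depend on $j$. Hence $D(y^O)\in C$ for each $O$. There are only countably many components, and $D(y)=\sum_OD(y^O)$. By Lemma~\ref{l:cone} we have $D(y)\in C$, and this says precisely that $X$ is a shift set.
\end{proof}

We next give a way of building shift sets. Its proof adapts the interpolation of Ivan, Leader and Walters \cite{ILW}, who pass from one orbit of a finite group to another in $n$ small steps and then permute the steps cyclically. A cyclic permutation would change the word, so we instead let the sequence of steps start and finish at zero, and move it along by one place.

\begin{lemma}\label{l:prism}
Let $Y$ and $Z$ be non-empty finite subsets of $\R^N$. Suppose that all points of $Y$ have one word, and that all points of $Z$ have one (possibly different) word. Then $(Y\times\{0\})\cup(Z\times\{h\})$ is a shift set for every $h>0$.
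\end{lemma}

\begin{proof}
Fix $p\in Y$ and $q\in Z$. Choose $n$ so large that $(\|p\|^2+\|q\|^2)/n<h^2$, and define $c>0$ by $(\|p\|^2+\|q\|^2)/n+2c^2=h^2$. For $y\in Y$ and $z\in Z$ put
\begin{align*}
y^*&=\Big(0,\ \tfrac1np,\ \dots,\ \tfrac{n-1}np,\ \ y,\ \ q,\ \tfrac{n-1}nq,\ \dots,\ \tfrac1nq,\ \ c,\ 0\Big),\\
z^*&=\Big(\tfrac1np,\ \tfrac2np,\ \dots,\ p,\ \ z,\ \ \tfrac{n-1}nq,\ \tfrac{n-2}nq,\ \dots,\ 0,\ \ 0,\ c\Big).
\end{align*}
Each vector consists of $2n+1$ blocks from $\R^N$, with $y$ or $z$ as the middle block, followed by two real coordinates. As $y$ has the word of $p$ and $z$ has the word of $q$, all these vectors have the same word, namely that of $(\frac1np,\frac2np,\dots,p,q,\dots,\frac2nq,\frac1nq,c)$. Distances within $Y$ and within $Z$ are unchanged, while
$$\|y^*-z^*\|^2=\|y-z\|^2+n\|p/n\|^2+n\|q/n\|^2+2c^2=\|y-z\|^2+h^2,$$
as required.
\end{proof}

\begin{corollary}\label{c:apex}
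If $X$ is infinitely Ramsey and $z$ is a point outside the affine hull of $X$, then $X\cup\{z\}$ is infinitely Ramsey. In particular, every simplex is infinitely Ramsey.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} we may take $X$ to be a subset of $\R^N$ whose points share a word. Apply Lemma~\ref{l:prism} with $Y=X$, with $Z$ consisting of the foot of the perpendicular from $z$ to the affine hull of $X$, and with $h$ the length of this perpendicular. The statement about simplices follows by induction, starting from a single point.
\end{proof}

For finitely many colours the first statement was conjectured in \cite{ILW}, and proved by Moore \cite{Mo} and Mirabi \cite{Mi}. The statement about simplices can also be obtained from the methods of \cite{FR,MR}.

\section{Countably many colours and sets with one affine dependence}

We begin by seeing how much of Theorem~\ref{t:main} can be recovered with only countably many colours. As in the linear theory \cite{EK,Ko,F}, the colouring comes from a basis over a countable field.

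\begin{theorem}\label{t:countable}
Let $X=\{x_1,\dots,x_r\}\subset\R^d$ be $\aleph_0$-Ramsey, and let $\eps>0$. Then there is an aligned tuple $u$ that satisfies every affine dependence of $X$, and has $\big|\|u_j-u_k\|-\|x_j-x_k\|\big|<2\eps$ for all $j$ and $k$.
\end{theorem}

\begin{proof}
Let $H=\ell_2(I)$ witness that $X$ is $\aleph_0$-Ramsey, and let $F$ be the countable field generated by the coordinates of the $x_j$. The affine dependences of $X$ are spanned by those with entries in $F$. Take a basis of $H$ as a vector space over $F$. For each $n$, let $T_n:H\to H$ be an $F$-linear map that sends each basis vector to a finitely supported rational vector at distance less than $1/n$ from it. For every $y\in H$ we then have $T_ny\to y$, and each $T_ny$ is finitely supported with coordinates in $F$.

Colour $y$ by the least $n$ with $\|T_ny-y\|<\eps$, together with the word of $T_ny$. This uses countably many colours, so there is a monochromatic copy $y_1,\dots,y_r$ of $X$, with a common value of $n$. The vectors $u_j=T_ny_j$, restricted to the union of their supports, are aligned and have the required distances. By $F$-linearity they satisfy the dependences of $X$ with entries in $F$, and hence all the dependences of $X$.
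\end{proof}

\begin{corollary}\label{c:necessary}
Let $X\subset\R^d$ be $\aleph_0$-Ramsey, with $|X|\geq2$. Then $X$ is spherical, and some affine function takes exactly two values on $X$. Moreover, $|X|\leq2^d$.
\end{corollary}

\begin{proof}
We use the fact that a function on $X$ extends to an affine function if and only if it is annihilated by every affine dependence of $X$. Let $u$ be as in Theorem~\ref{t:countable}, and let $\lambda$ be a dependence of $X$. The $u_j$ have equal norms, so $\sum_j\lambda_j\|u_j-u_1\|^2=\sum_j\lambda_j\|u_j\|^2=0$. Letting $\eps\to0$ gives $\sum_j\lambda_j\|x_j-x_1\|^2=0$. Thus $\|x-x_1\|^2$ agrees on $X$ with an affine function, and so $X$ is spherical.

Now fix $\eps$ so small that the $u_j$ are not all equal, and look at the first coordinate in which they do not all agree. Before this coordinate they have all used up the same initial part of their common word. So in this coordinate each of them has either $0$ or the next letter of the word, and both occur. This coordinate is annihilated by every dependence of $X$, so it gives the required affine function.

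Finally, this function splits $X$ into two sets of smaller affine dimension, each of which is again $\aleph_0$-Ramsey. The bound on $|X|$ follows by induction on the dimension.
\end{proof}

The bound $2^d$ is attained by any brick. By contrast, with finitely many colours there are arbitrarily large Ramsey sets in the plane.

We now show that these necessary conditions lead to a complete answer for sets with a single affine dependence. Vanishing subsums are familiar from the linear theory. The point here is that we can prescribe all the distances as well.

\begin{theorem}\label{t:circuit}
Let $X=\{x_1,\dots,x_{d+2}\}$ affinely span $\R^d$, and let $\lambda$ be a non-zero affine dependence of $X$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is infinitely Ramsey.
\item[(ii)] $X$ is $\aleph_0$-Ramsey.
\item[(iii)] $X$ is spherical, and $\sum_{j\in A}\lambda_j=0$ for some non-empty proper subset $A$ of $\{j:\lambda_j\neq0\}$.
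\end{enumerate}
\end{theorem}

To prove that (iii) implies (i), we study the convex cone formed by the aligned tuples that satisfy the dependence $\lambda$. Lemma~\ref{l:circles} puts certain configurations on two concentric circles into the closure of this cone. In Lemma~\ref{l:lines} we flatten these out to obtain configurations on a line. Convexity then shows that $X$ lies in the cone itself.

\begin{proof}[Proof of Theorem~\ref{t:circuit}]
It is trivial that (i) implies (ii). Suppose that (ii) holds. Then $X$ is spherical, and Corollary~\ref{c:necessary}, applied to $\{x_j:\lambda_j\neq0\}$, gives an affine function that takes exactly two values on this set. We may assume that the values are $0$ and $1$, and take $A$ to be the set of indices where the value is $1$. This proves (iii).

Suppose now that (iii) holds. If $\lambda_j=0$ then $x_j$ lies outside the affine hull of the other points. So, by Corollary~\ref{c:apex} and induction on $d$, we may assume that every $\lambda_j$ is non-zero. Let $B$ be the complement of $A$. Then $A$ and $B$ are non-empty, and $\sum_{j\in A}\lambda_j=\sum_{j\in B}\lambda_j=0$.

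Call a tuple $u=(u_1,\dots,u_{d+2})$ in a Euclidean space \textit{admissible} if $\sum_j\lambda_ju_j=0$. Every dependence of $X$ is a multiple of $\lambda$, so an admissible tuple has the form $u_j=Tx_j+c$ with $T$ linear. Put $G(u)=T^{\tp}T$. This positive semidefinite $d\times d$ matrix is the unique symmetric matrix with
$$\|u_j-u_k\|^2=(x_j-x_k)^{\tp}G(u)(x_j-x_k)\quad\text{for all }j,k.$$
In particular $G(u)$ is a linear function of $D(u)$. Let $K$ be the set of matrices $G(u)$ for which $u$ is admissible and aligned. By concatenation and scaling, $K$ is a convex cone, and hence so is its closure $\overline K$. By Theorem~\ref{t:main}, it is enough to show that $K$ contains the identity matrix.

We first record what Lemma~\ref{l:prism} gives:
\begin{equation}\label{e:two}
\parbox{0.8\textwidth}{if $u$ is admissible, the $u_j$ with $j\in A$ share a word, and the $u_j$ with $j\in B$ share a word, then $G(u)\in\overline K$.}
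\end{equation}
Indeed, append to $u_j$ a coordinate equal to $0$ if $j\in A$ and to $h>0$ if $j\in B$. The new tuple is still admissible, as $\sum_{j\in B}\lambda_j=0$, and by Lemma~\ref{l:prism} it is congruent to an aligned tuple. Letting $h\to0$ proves \eqref{e:two}.

In what follows we identify $\mathbb C$ with $\R^2$.

\begin{lemma}\label{l:circles}
Given real numbers $\theta_1,\dots,\theta_{d+2}$, let $a=\sum_{j\in A}\lambda_je^{i\theta_j}$ and $b=\sum_{j\in B}\lambda_je^{i\theta_j}$. Put $z_j=be^{i\theta_j}$ for $j\in A$, and $z_j=-ae^{i\theta_j}$ for $j\in B$. Then $z$ is admissible and $G(z)\in\overline K$.
\end{lemma}

\begin{proof}
We have $\sum_j\lambda_jz_j=ba-ab=0$. Since $z$ depends continuously on the $\theta_j$, we may assume that they are rational, so that $\theta_j=n_j\theta$ for some $\theta$ and some integers $n_j$.

Let $S$ be the shift on complex sequences indexed by $\mathbb Z$, so that $(SR)(t)=R(t+1)$. Define a unit vector $R$ by $R(t)=m^{-1/2}e^{i\theta t}$ for $1\leq t\leq m$, and $R(t)=0$ otherwise. For each fixed integer $n$ and all $m\geq|n|$ we have
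\begin{equation}\label{e:eigen}
\|S^nR-e^{in\theta}R\|^2=2|n|/m.
\end{equation}
Now set
$$u_j=S^{n_j}\sum_{k\in B}\lambda_kS^{n_k}R\quad(j\in A),\qquad\qquad u_j=-S^{n_j}\sum_{k\in A}\lambda_kS^{n_k}R\quad(j\in B).$$
Powers of $S$ commute, so $\sum_j\lambda_ju_j=0$ exactly. We view each $u_j$ as a real vector, by restricting to a finite interval that contains all the supports and writing each entry as its real part followed by its imaginary part. The $u_j$ with $j\in A$ are translates of a single sequence, so they share a word, and the same goes for $B$. Thus $G(u)\in\overline K$ by \eqref{e:two}. By \eqref{e:eigen}, $\|u_j-z_jR\|\to0$ as $m\to\infty$. Hence $G(u)\to G(z)$, and so $G(z)\in\overline K$.
\end{proof}

\begin{lemma}\label{l:lines}
Let $f_1,\dots,f_{d+2}$ be real numbers with $\sum_j\lambda_jf_j=\sum_j\lambda_jf_j^2=0$. Then $G(f)\in\overline K$.
\end{lemma}

\begin{proof}
Put $L=\sum_{j\in B}\lambda_jf_j$, and suppose first that $L\neq0$. Apply Lemma~\ref{l:circles} with $\theta_j=\eps f_j$. As $\eps\to0$, Taylor expansion gives
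$$b=i\eps L+O(\eps^2)\qquad\text{and}\qquad a+b=\sum_j\lambda_je^{i\eps f_j}=O(\eps^3).$$
Thus $-a/b=1+O(\eps^2)$, and so $z_j/b=1+i\eps f_j+O(\eps^2)$ for every $j$, whether in $A$ or in $B$. It follows that $G(z)/|\eps b|^2\to G(f)$, and hence $G(f)\in\overline K$.

Suppose next that $L=0$. If $f$ is constant on $A$ and constant on $B$, we are done by \eqref{e:two}. If not, then $f$ and the indicator functions $1_A$ and $1_B$ are linearly independent. As no $\lambda_j$ vanishes, we can then find real numbers $g_j$ with
$$\sum_{j\in A}\lambda_jg_j=-1,\qquad\sum_{j\in B}\lambda_jg_j=1,\qquad\sum_j\lambda_jf_jg_j=0.$$
Let $\gamma=\sum_j\lambda_jg_j^2$, and for $t\neq0$ put $f'=f+tg-\frac12t\gamma1_B$. Then $\sum_j\lambda_jf'_j=0$ and $\sum_{j\in B}\lambda_jf'_j=t\neq0$. Also
$$\sum_j\lambda_j(f'_j)^2=\sum_j\lambda_j(f_j+tg_j)^2-t\gamma\sum_{j\in B}\lambda_j(f_j+tg_j)=t^2\gamma-t^2\gamma=0.$$
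So $G(f')\in\overline K$ by the first case, and we let $t\to0$.
\end{proof}

To finish, let $M=\sum_j\lambda_jx_jx_j^{\tp}$, and let $\Pi$ be the space of symmetric matrices $G$ with $\tr(GM)=0$. For every admissible $u$ we have $\sum_j\lambda_j\|u_j\|^2=\tr(G(u)M)$. Aligned vectors have equal norms, so $K\subset\Pi$. As $X$ is spherical, the identity matrix also lies in $\Pi$.

Let $G\in\Pi$ be positive semidefinite. The symmetric matrix $M'=G^{1/2}MG^{1/2}$ has trace zero, so there is an orthonormal basis $v_1,\dots,v_d$ with $v_k^{\tp}M'v_k=0$ for all $k$. (The quadratic form of $M'$ cannot be definite, so it vanishes at some unit vector. Its restriction to the orthogonal complement again has trace zero, and we repeat.) Putting $y_k=G^{1/2}v_k$, we have $G=\sum_ky_ky_k^{\tp}$ and $y_k^{\tp}My_k=0$. For each $k$, the numbers $f_j=y_k^{\tp}x_j$ therefore satisfy the hypotheses of Lemma~\ref{l:lines}, and $G(f)=y_ky_k^{\tp}$. Hence $G\in\overline K$.

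Thus $\overline K$ contains a neighbourhood in $\Pi$ of the identity matrix. A convex subset of a finite-dimensional space has the same interior as its closure. So the identity matrix belongs to $K$, and the proof is complete.
\end{proof}

In particular, all the sets in Theorem~\ref{t:circuit}(iii) are subtransitive. This should be compared with Eberhard's result \cite{Eb} that almost all spherical sets of $d+2$ points in $\R^d$ are not. We can also read off the whole picture in the plane.

\begin{corollary}\label{c:plane}
A finite set $X\subset\R^2$ with at least three points is infinitely Ramsey if and only if it is $\aleph_0$-Ramsey, and this happens exactly when $X$ is a non-degenerate triangle or an isosceles trapezium (possibly a rectangle).
\end{corollary}

\begin{proof}
Suppose that $X$ is $\aleph_0$-Ramsey. By Corollary~\ref{c:necessary}, $X$ lies on a circle and also on two parallel lines. So either $X$ is a triangle, or it consists of the endpoints of two parallel chords, in which case it is an isosceles trapezium. Conversely, triangles are infinitely Ramsey by Corollary~\ref{c:apex}. An isosceles trapezium is spherical and has a dependence of the form $(1,-1,t,-t)$ with $t\neq0$, so Theorem~\ref{t:circuit} applies.
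\end{proof}

\section{Open Problems}

The most obvious question is whether the $2^{\cc}$ colours in Theorem~\ref{t:main} are really needed. Theorem~\ref{t:circuit} and Corollary~\ref{c:plane} suggest that they may not be.

\begin{conjecture}\label{conj}
Every finite $\aleph_0$-Ramsey set is a shift set.
\end{conjecture}

A counterexample would have to be rather delicate. For any $X$ we may form, as in Section 3, the cone of aligned tuples that satisfy all the affine dependences of $X$. By Theorem~\ref{t:countable}, a counterexample would lie in the closure of this cone, and so on its relative boundary, without lying in the cone itself.

It would also be good to extend Theorem~\ref{t:circuit} to sets with several independent dependences. Each dependence places its own quadratic condition on the distances, and our reduction to configurations on a line uses the fact that there is only one such condition. The first case to consider is that of spherical sets in $\R^3$ with six, seven or eight points. More generally, is there an algorithm that decides whether a set with algebraic coordinates is a shift set?

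Finally, the definition of an infinitely Ramsey set makes sense for infinite subsets of a Hilbert space. The Erd\H{o}s--Rado theorem shows that any set of vectors in $\ell_2$ sharing one finite word has this property. However, both Lemma~\ref{l:parity} and Lemma~\ref{l:cone} rely on having only finitely many points, and we do not know what the characterisation should be for countably infinite sets.

\end{document}
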